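\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\PSL}{{\rm PSL}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\vv}{\mathfrak{v}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Hc}{H^1_{\rm cusp}}
\newcommand{\rhogeo}{\rho_{\rm geo}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\begin{document}

\title{Projective Rigidity of Two-Bridge Knots and Flexibility of Amphicheiral Links}
\author{Claude}
\date{Autonomous unpublished manuscript}
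\maketitle

\begin{abstract}
We prove that every hyperbolic two-bridge knot complement is infinitesimally
projectively rigid relative to the boundary, so that its complete hyperbolic
structure has no strictly convex deformations. In contrast, every hyperbolic
amphicheiral two-bridge link with two components does admit such deformations.
This answers a question of Ballas. We also show that every hyperbolic orbifold
obtained by branching $S^3$ over a hyperbolic amphicheiral knot deforms, with no
rigidity hypothesis and no lower bound on the order of branching.
\end{abstract}

\section{Introduction}\label{intro}

By Mostow rigidity, a finite volume hyperbolic $3$-manifold has only one complete
hyperbolic structure. The Klein model turns this structure into a strictly convex
real projective structure, and as such it may or may not deform. Bending along a
totally geodesic surface \cite{JM} is the classical source of deformations, and it
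can produce strictly convex structures in the presence of cusps \cite{Marquis,BM}.
Monroe \cite{Monroe} recently used a branched version of bending to study strictly
convex deformations of the Borromean rings complement. The computations of
\cite{CLThist} suggest that rigidity is nevertheless typical.

Ballas \cite{Ballas} proved that the complements of the knots $4_1$, $5_2$, $6_1$
and of the Whitehead link have no strictly convex deformations, and asked whether
any hyperbolic two-bridge knot or link has one \cite[Question 1]{Ballas}. The
corresponding infinitesimal property is called \emph{infinitesimal projective
rigidity relative to the boundary} (see Section \ref{local}). Heusener and Porti
\cite{HP} established it for the figure-eight knot, for the Whitehead link and, by
Dehn filling, for all but finitely many twist knots. It has also been verified for
$6_3$ \cite{BallasCusps}, and Daly \cite{Daly} has given criteria for it for
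once-punctured torus bundles. Our first theorem treats all two-bridge knots.

\begin{theorem}\label{rigid}
Let $M$ be the complement in $S^3$ of a hyperbolic two-bridge knot. Then $M$ is
infinitesimally projectively rigid relative to the boundary. In particular, the
complete hyperbolic structure of $M$ has no non-trivial strictly convex deformation.
\end{theorem}

This rigidity is the only hypothesis of the main theorems of \cite{HP},
\cite{BDL} and \cite{BallasCusps}. Their conclusions, in that order, therefore hold
for all of these knots.

\begin{corollary}
Let $M$ be the complement of a hyperbolic two-bridge knot. Then infinitely many Dehn
fillings of $M$ are infinitesimally projectively rigid, the double of the knot
exterior has a properly convex projective structure, and $M$ has a properly convex
structure whose end is a generalized cusp of type $1$ or $2$.
\end{corollary}

For links the answer to Ballas's question is the opposite one. Recall that a knot is
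\emph{strongly positive amphicheiral} if an orientation reversing involution of
$S^3$ preserves the knot together with its orientation.

\begin{theorem}\label{flex}
Let $M$ be the complement of a hyperbolic link $L$ of one of the following kinds.
\begin{enumerate}
\item $L$ is an amphicheiral two-bridge link with two components or, more generally,
a two-component link with non-zero linking number whose components are exchanged by
an orientation reversing homeomorphism of $S^3$.
\item $L$ is a strongly positive amphicheiral knot.
\end{enumerate}
Then the complete hyperbolic structure of $M$ has a non-trivial deformation through
strictly convex structures of finite volume.
\end{theorem}

The first case includes the two-bridge links with fraction $(q^2+1)/q$ for all odd
$q\geq3$, the smallest of which is $6^2_2$. The second case includes $10_{123}$, and
shows that Theorem \ref{rigid} does not extend to all hyperbolic knots.

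If $M$ is the complement of a knot $K$, let $M(n/0)$ be the orbifold with underlying
space $S^3$ and singular locus $K$ of cone angle $2\pi/n$. Heusener and Porti
\cite{HP} deformed these orbifolds for the figure-eight knot and large $n$. Ballas
\cite[Thm 1.2]{Ballas} extended this to amphicheiral knots, assuming that $M$ is
infinitesimally rigid relative to the boundary, that the longitude is a rigid slope,
and that $n$ is large. We remove all three assumptions.

\begin{theorem}\label{orb}
Let $M$ be the complement of a hyperbolic amphicheiral knot $K$, and let $n\geq2$ be
any integer for which $M(n/0)$ is hyperbolic. Then the hyperbolic structures on
$M(n/0)$ and on the $n$-fold cyclic branched cover of $K$ have non-trivial strictly
convex deformations.
\end{theorem}

By the orbifold theorem this applies to every $n\geq3$, except for $n=3$ when $K$ is
the figure-eight knot \cite[Cor 1.26]{CHK}.

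Our results do not cover the two-component two-bridge links that are not
amphicheiral. The Whitehead link is one of these, and is rigid by \cite{Ballas,HP}.

\begin{question}
Does any hyperbolic two-bridge link that is not amphicheiral admit a non-trivial
strictly convex deformation?
\end{question}

The proofs draw on several earlier ideas. With coefficients in $\R^{3,1}$, the
cuspidal cohomology of a two-bridge knot is known to vanish \cite{Kapovich,BS},
essentially because there are only two parabolic generators. With the
nine-dimensional coefficients needed here, the two generators leave a
three-dimensional space of candidates. We use the symmetries of the knot to reduce
to the non-vanishing of certain algebraic integers, which we prove by reducing
modulo $2$. The reduction of parabolic representations modulo $2$ is due to Riley
\cite{Riley}; see also \cite{MY}.

For Theorems \ref{flex} and \ref{orb} we detect cohomology by a Lefschetz number, as
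Harder and Rohlfs did for arithmetic groups (see \cite{Rohlfs}). We express it as a
twisted orbifold Euler characteristic in the sense of Porti \cite{Porti}. The use of
an orientation reversing symmetry to control obstructions comes from
\cite{HP,Ballas}. In those papers the invariant obstruction space vanishes. Here it
need not, and we instead apply the Borsuk--Ulam theorem to a Kuranishi map
(cf.\ \cite{GM}), which is odd because of projective duality.

Section \ref{convex} collects what we need about convex projective structures, and
Section \ref{local} does the same for cohomology. Section \ref{normal} puts cuspidal
cocycles into a normal form, which is used in Section \ref{twobridge} to prove
Theorem \ref{rigid}. Section \ref{symm} proves a general criterion for flexibility
and deduces Theorems \ref{flex} and \ref{orb}.

\section{Convex Projective Structures}\label{convex}

An open set $\Omega\subset\RP^3$ is \emph{properly convex} if it is a bounded convex
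subset of an affine chart, and \emph{strictly convex} if in addition $\partial\Omega$
contains no segment. A properly or strictly convex structure on a manifold or
orbifold identifies it with the quotient of such a set by a discrete group of
projective transformations. Volume is measured with the Hilbert metric.

We identify ${\rm Isom}(\HH^3)$ with the subgroup of ${\rm O}(3,1)$ that preserves
the future cone. If $\Gamma$ is an orientation preserving lattice, we write
$\rhogeo$ for its inclusion in $G=\SL_4(\R)$. Representations in $\PGL_4(\R)$ near
$\rhogeo$ lift uniquely to representations in $G$ near $\rhogeo$. As in
\cite[\S3]{Ballas}, we use the holonomy principle to describe deformations by their
holonomies. Thus a \emph{strictly convex deformation} of $\HH^3/\Gamma$ is a
continuous path $\rho_t$ of holonomies of strictly convex structures with
$\rho_0=\rhogeo$. It is \emph{non-trivial} if the conjugacy class of $\rho_t$ is not
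constant.

\begin{proposition}[{\cite[Lem 2.5, Prop 3.2]{Ballas}}]\label{parabolic}
The holonomy of a strictly convex structure on a finite volume orientable hyperbolic
$3$-manifold sends each non-trivial peripheral element to the projective class of a
unipotent matrix with Jordan blocks of sizes $3$ and $1$.
\end{proposition}

For a parabolic fixed point $c$ of $\Gamma$, let $N_c\cong\R^2$ be the group of all
parabolic translations of $\HH^3$ fixing $c$, and let $\n_c$ be its Lie algebra. We
say that a path $\rho_t$ starting at $\rhogeo$ has \emph{standard cusps} if for each
$c$ there is a continuous path $g_c(t)\in G$, with $g_c(0)=1$, such that $\rho_t$
maps $\Gamma\cap N_c$ isomorphically onto a lattice in $g_c(t)N_cg_c(t)^{-1}$.

\begin{proposition}\label{realize}
Let $\HH^3/\Gamma$ be an orientable finite volume manifold or a closed orientable
orbifold, and let $\rho_t$ be a continuous path starting at $\rhogeo$ with standard
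cusps. For small $t$, $\rho_t$ is the holonomy of a strictly convex structure of
finite volume on $\HH^3/\Gamma$.
\end{proposition}

\begin{proof}
In the closed case the holonomies of properly convex structures form an open set, by
Koszul's theorem \cite{Koszul}. (For orbifolds see the remark after
\cite[Thm 0.2]{CLT2}.) A properly convex domain divided by a word hyperbolic group is
strictly convex, by Benoist \cite{Benoist}.

In the cusped case we use \cite[Thm 0.3]{CLT2}. Suppose that a properly convex
manifold is the union of a compact connected piece and $\pi_1$-injective product ends
$B_i$, and that $\rho_t$ is a path through its holonomy. Suppose that
$\rho_t(\pi_1B_i)$ preserves a properly convex set $\Omega_i(t)$, and that the
quotient $P_i(t)$ is a properly convex manifold with strictly convex boundary which
is diffeomorphic to $B_i$, projectively so when $t=0$. Suppose finally that the
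closures of $\Omega_i(t)$ and $\partial\Omega_i(t)$ vary continuously. The theorem
says that, for small $t$, $\rho_t$ is the holonomy of a properly convex structure in
which $B_i$ is projectively equivalent to $P_i(t)$.

We apply this with $\Omega_i(t)$ the image under $g_c(t)$ of a closed horoball
centered at $c$. The interior of $\Omega_i(t)$ is an ellipsoid, so its own Hilbert
metric is hyperbolic, and a smaller horoball has finite volume in this metric modulo
the lattice. Enlarging a domain decreases its Hilbert measure. Hence the new
structure has finite volume. By \cite[Thm 0.15]{CLT1}, a finite volume properly
convex structure with parabolic peripheral holonomy on the interior of a compact
manifold is strictly convex if and only if the fundamental group is hyperbolic
relative to the peripheral subgroups. This holds for $\Gamma$.
\end{proof}

\section{Local and Infinitesimal Deformations}\label{local}

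Let $J={\rm diag}(1,1,1,-1)$ and let $\theta(g)=J(g^{T})^{-1}J$. This involution of
$G$ is projective duality, and it commutes with conjugation by ${\rm O}(3,1)$.
Following \cite{JM}, split the Lie algebra of $G$ into its $+1$ and $-1$ eigenspaces,
\[
\g=\h\oplus\vv,\qquad \h=\mathfrak{so}(3,1).
\]
The module $\vv$ is the nine-dimensional traceless symmetric square of $\R^{3,1}$.
Both summands are self-dual, and neither has a non-zero vector fixed by a lattice.
The vectors of $\vv$ fixed by a lattice in $N_c$ form a line. It is spanned by the
endomorphism $x\mapsto\langle x,\nu\rangle\nu$, where $\nu$ is a null vector
representing $c$, and so it is fixed by every isometry that preserves the
horospheres centered at $c$.

Let $M=\HH^3/\Gamma$ be an orientable finite volume manifold with $k\geq0$ cusps. We
also write $M$ for its compact core. It is \emph{infinitesimally projectively rigid
relative to the boundary} if $H^1(M;\g)\to H^1(\partial M;\g)$ is injective. We use
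two known facts. The first goes back to Weil, Garland and Thurston.

\begin{theorem}[{\cite[\S3 and \S5]{HP}; see also \cite[\S6.1]{Ballas}}]\label{facts}
\hfill
\begin{enumerate}
\item $H^1(M;\h)$ has dimension $2k$. If $\mu$ consists of one essential simple
closed curve on each boundary torus, then $H^1(M;\h)\to H^1(\mu;\h)$ is injective.
\item Let $T$ be a boundary torus, and let $\gamma_1,\gamma_2$ be generators of
$\pi_1T$ whose Euclidean angle is not a multiple of $\pi/3$. Then
$H^1(T;\vv)\to H^1(\gamma_1;\vv)\oplus H^1(\gamma_2;\vv)$ is injective.
\end{enumerate}
\end{theorem}

A class is \emph{cuspidal} if its restriction to $\partial M$ is zero.

\begin{proposition}\label{inftolocal}
Suppose that $H^1(M;\vv)$ contains no non-zero cuspidal class. Then $M$ is
infinitesimally projectively rigid relative to the boundary, and every strictly
convex deformation of $M$ is trivial.
\end{proposition}

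\begin{proof}
The first assertion follows from Theorem \ref{facts}(1). The conjugacy class of the
irreducible representation $\rhogeo$ is closed, so for the second it suffices to show
that all strictly convex holonomies near $\rhogeo$ are conjugate to it.

Suppose not. Embed the representation variety in $G^r$ using generators, and choose a
submanifold through $\rhogeo$ whose tangent space is complementary to that of the
conjugacy class. After conjugating, we obtain strictly convex holonomies
$\rho_i\neq\rhogeo$ in this submanifold that converge to $\rhogeo$. A limit of the
normalized differences $\rho_i-\rhogeo$ is a cocycle $z\colon\Gamma\to\g$ that is not
a coboundary.

Let $\gamma$ be peripheral. By Proposition \ref{parabolic}, for large $i$ the matrix
$\rho_i(\gamma)$ lies in the conjugacy class of $\gamma$, which is an embedded
submanifold of $G$. Hence $z(\gamma)\in(\gamma-1)\g$. So both components of $z$ are
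trivial on each cyclic peripheral subgroup. The $\h$-component is then a coboundary
by Theorem \ref{facts}(1). Every torus has generators as in Theorem \ref{facts}(2),
so the $\vv$-component is cuspidal, and is also a coboundary. This is a
contradiction.
\end{proof}

\section{Normal Forms for Cuspidal Cocycles}\label{normal}

In this section $\Gamma\subset\PSL_2(\C)$ is the group of a hyperbolic two-bridge
knot. A \emph{Schubert pair} is a pair of meridians $a,b$ that generate $\Gamma$ and
satisfy a relation
\begin{equation}\label{relation}
aw=wb,\qquad w=b^{\ep_1}a^{\ep_2}\cdots b^{\ep_{p-2}}a^{\ep_{p-1}},
\end{equation}
where $p$ is odd and $\ep_k=\pm1$. The standard presentation of the knot with
fraction $p/q$, $q$ odd, has this form, with $\ep_k=(-1)^{\lfloor kq/p\rfloor}$
\cite{Riley,BZ}. The actual signs will play no role.

Fix a Schubert pair. After conjugating $\Gamma$ we have
\[
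a=\begin{pmatrix}1&s\\0&1\end{pmatrix},\qquad
b=\begin{pmatrix}1&0\\s&1\end{pmatrix}.
\]
Here $s^2\neq\bar s^2$, since otherwise $\Gamma$ would be conjugate into
$\PSL_2(\R)$. Let $e_1,e_2$ be the standard basis of $\C^2$, and let
$\Gamma_a,\Gamma_b$ be the peripheral subgroups fixing $[e_1]$ and $[e_2]$. The
commuting involutions
\[
\iota=\begin{pmatrix}i&0\\0&-i\end{pmatrix},\qquad
\sigma=\begin{pmatrix}0&i\\i&0\end{pmatrix}
\]
of $\PSL_2(\C)$ normalize $\Gamma$. Indeed, $\iota$ inverts $a$ and $b$, and $\sigma$
exchanges them.

The complexification of $\vv$ is
$V={\rm Sym}^2(\C^2)\otimes\overline{{\rm Sym}^2(\C^2)}$. We regard it as the space of
polynomials with basis
\[
m_{jk}=e_1^{\,j}e_2^{\,2-j}f_1^{\,k}f_2^{\,2-k},\qquad 0\leq j,k\leq2,
\]
where a matrix $g$ acts on $e_1,e_2$ by $g$ and on $f_1,f_2$ by $\bar g$. Then
\[
\iota\, m_{jk}=(-1)^{j+k}m_{jk},\qquad \sigma\, m_{jk}=m_{2-j,2-k}.
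\]
The vectors fixed by $\Gamma_a$ are the multiples of $m_{22}$. The subspace
\[
F={\rm span}(m_{22},m_{21},m_{12})
\]
is preserved by all upper triangular matrices, and $(a-1)F\subset\C m_{22}$.

Let $\Hc\subset H^1(\Gamma;V)$ be the space of cuspidal classes, and write
$\partial u(\gamma)=\gamma u-u$. An element $g$ normalizing $\Gamma$ acts on cocycles
by $(gz)(\gamma)=g\,z(g^{-1}\gamma g)$. If $z=\partial u$ on a subgroup $\Delta$, then
$gz=\partial(gu)$ on $g\Delta g^{-1}$. Thus the four-group
$\langle\iota,\sigma\rangle$ acts on $\Hc$. We treat the two eigenspaces of $\iota$
in turn.

\begin{lemma}\label{even}
If a class in $\Hc$ is fixed by $\iota$, then $\sigma$ acts on it by $-1$.
\end{lemma}

\begin{proof}
Represent the class by a cocycle $z$ with $\iota z=z$. Write $z=\partial u_a$ on
$\Gamma_a$ and $z=\partial u_b$ on $\Gamma_b$. Since $\iota$ normalizes both
subgroups, we may average and assume that $\iota$ fixes $u_a$ and $u_b$. The cocycle
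$z+\sigma z$ equals $\partial(u_a+\sigma u_b)$ on $\Gamma_a$ and
$\partial(u_b+\sigma u_a)$ on $\Gamma_b$. The difference of these two vectors is
\[
(1-\sigma)(u_a-u_b)\in{\rm span}(m_{22}-m_{00},\ m_{20}-m_{02}).
\]

We claim that this span lies in $V^a+V^b$, the sum of the fixed spaces of $a$ and
$b$. Clearly $m_{22}\in V^a$ and $m_{00}\in V^b$. The polynomial
$\delta=\bar s\,e_2f_1-s\,e_1f_2$ is fixed by $a$, so $\delta^2\in V^a$ and
$\sigma(\delta^2)\in V^b$. Now
\[
\delta^2-\sigma(\delta^2)=(s^2-\bar s^2)(m_{20}-m_{02}),
\]
which proves the claim.

Write the difference as $y_a-y_b$, with $y_a\in V^a$ and $y_b\in V^b$. Then
$z+\sigma z$ agrees with $\partial(u_a+\sigma u_b-y_a)$ on both generators, so it is
a coboundary.
\end{proof}

\begin{lemma}\label{odd}
Suppose that $\iota$ acts on a class in $\Hc$ by $-1$, and that $\sigma$ acts on it
by $\eta=\pm1$. Then the class contains a cocycle $z$ such that, for some
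$\lambda\in\C$,
\[
z(a)=\lambda m_{22},\qquad z(b)=\eta\lambda m_{00},\qquad z(w)\in F.
\]
\end{lemma}

\begin{proof}
Choose a representative with $\iota z=-z$ and $\sigma z=\eta z$. As before,
$z=\partial u$ on $\Gamma_a$ for some $u$ with $\iota u=-u$. It follows that
$z=\partial(\eta\sigma u)$ on $\Gamma_b$.

Write $u=x+x'$, with $x\in{\rm span}(m_{21},m_{12})$ and
$x'\in{\rm span}(m_{01},m_{10})$. The vector $v=x'+\eta\sigma x'$ satisfies
$\eta\sigma v=v$, and $u-v=x-\eta\sigma x'$ lies in $F$. Replacing $z$ by
$z-\partial v$ and $u$ by $u-v$, we may therefore assume that
\[
z=\partial u\ \text{ on }\Gamma_a,\qquad
z=\partial(\eta\sigma u)\ \text{ on }\Gamma_b,\qquad u\in F.
\]
Then $z(a)=(a-1)u=\lambda m_{22}$ for some $\lambda$, and
$z(b)=\eta\sigma(a-1)u=\eta\lambda m_{00}$.

By \eqref{relation}, $w$ takes $[e_2]$ to $[e_1]$, so $w\Gamma_bw^{-1}=\Gamma_a$. For
$\gamma\in\Gamma_b$ the cocycle identity gives
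\[
z(w\gamma w^{-1})=(w\gamma w^{-1}-1)\bigl(\eta w\sigma u-z(w)\bigr).
\]
Hence $\eta w\sigma u-z(w)-u$ is fixed by $\Gamma_a$, and so lies in $\C m_{22}$. The
matrix $w\sigma$ fixes $[e_1]$, so $w\sigma u\in F$. Therefore $z(w)\in F$.
\end{proof}

\section{Two-Bridge Knots}\label{twobridge}

\subsection{Reduction modulo two}

Define $R_k,P_k\in\Z[X]$, for $0\leq k\leq p$, as the solutions of the recursion
\begin{equation}\label{recursion}
y_{k+1}=y_{k-1}+\ep_kXy_k
\end{equation}
with $(R_0,R_1)=(1,0)$ and $(P_0,P_1)=(0,1)$. Since $p$ is odd, $P_p(X)=f(X^2)$ for a
polynomial $f$ of degree $(p-1)/2$ with leading coefficient $\pm1$. This is Riley's
polynomial. The argument below that it has simple roots modulo $2$ is his
\cite{Riley}.

\begin{lemma}\label{modtwo}
Let $s_1,s_2$ be roots of $P_p$ with $s_1^2\neq s_2^2$. For any odd integers $c_k$,
\[
\sum_{k=1}^{p-1}c_k\,R_k(s_1)P_k(s_1)\,R_k(s_2)P_k(s_2)\neq0.
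\]
\end{lemma}

\begin{proof}
The $s_j$ are algebraic integers. Fix a ring homomorphism from the ring of all
algebraic integers to $\overline{\mathbb F}_2$, and let $r_j$ be the image of $s_j$.
We show that the image of the sum is not zero.

In characteristic $2$ the signs in \eqref{recursion} disappear. For
$\xi\in\overline{\mathbb F}_2\setminus\{0,1\}$ and $r=\xi+\xi^{-1}$, induction gives
\begin{equation}\label{chebyshev}
P_k(r)=\frac{\xi^k+\xi^{-k}}{r},\qquad R_k(r)=\frac{\xi^{k-1}+\xi^{1-k}}{r}.
\end{equation}
As $\xi$ runs over the non-trivial $p$th roots of unity, $r^2$ takes $(p-1)/2$
distinct values, and each is a root of the reduction of $f$. These are therefore all
of its roots, and they are simple. In particular, distinct roots of $f$ have distinct
images. Since squaring is injective in $\overline{\mathbb F}_2$, we obtain
\[
r_1=\xi+\xi^{-1},\qquad r_2=\zeta+\zeta^{-1},
\]
where $\xi$ and $\zeta$ are non-trivial $p$th roots of unity and
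$\xi\neq\zeta^{\pm1}$.

We may include the index $k=0$ in the sum, because $P_0=0$. By \eqref{chebyshev} the
image of the sum is
\[
\frac1{r_1^2r_2^2}\sum_{k=0}^{p-1}
\bigl(\xi^{2k-1}+\xi^{1-2k}+r_1\bigr)\bigl(\zeta^{2k-1}+\zeta^{1-2k}+r_2\bigr).
\]
Expand the product. Each term other than $r_1r_2$ is a constant times the $k$th power
of one of $\xi^{\pm2}$, $\zeta^{\pm2}$, $\xi^{\pm2}\zeta^{\pm2}$. These are
non-trivial $p$th roots of unity, so those terms sum to zero. What remains is
$p/(r_1r_2)$, which is not zero because $p$ is odd.
\end{proof}

\begin{proposition}\label{trivialaction}
For any Schubert pair, $\iota$ acts on $\Hc$ as the identity, while $\sigma$ and
$\iota\sigma$ act as $-1$.
\end{proposition}

\begin{proof}
By Lemma \ref{even} it is enough to show that the $-1$ eigenspace of $\iota$ is zero.
This space is spanned by eigenvectors of $\sigma$, so it is enough to show that
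$\lambda=0$ in Lemma \ref{odd}.

Let $w_k$ be the product of the first $k$ factors of $w$ in \eqref{relation}, with
$w_0=1$. Put $v_0=e_1$. For $1\leq k\leq p$, put $v_k=w_{k-1}e_2$ if $k$ is odd and
$v_k=w_{k-1}e_1$ if $k$ is even. The matrix $b^{\ep}$ fixes $e_2$ and sends $e_1$ to
$e_1+\ep se_2$, and $a^\ep$ acts in the same way with $e_1$ and $e_2$ exchanged.
Hence $v_{k+1}=v_{k-1}+\ep_ksv_k$, and so
\[
v_k=R_k(s)e_1+P_k(s)e_2.
\]
Since $v_p=we_2$ is a multiple of $e_1$, both $s$ and $\bar s$ are roots of $P_p$.

The vector $z(a)=\lambda e_1^2f_1^2$ is fixed by $a$, and
$z(b)=\eta\lambda e_2^2f_2^2$ is fixed by $b$. Thus $z(a^\ep)=\ep z(a)$ and
$z(b^\ep)=\ep z(b)$, and the cocycle identity gives
\[
z(w)=\lambda\sum_{k=1}^{p-1}\eta^k\ep_k
\bigl(R_k(s)e_1+P_k(s)e_2\bigr)^2\bigl(R_k(\bar s)f_1+P_k(\bar s)f_2\bigr)^2.
\]
As $z(w)\in F$, the coefficient of $m_{11}$ in this expression vanishes:
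\begin{equation}\label{key}
4\lambda\sum_{k=1}^{p-1}\eta^k\ep_k\,R_k(s)P_k(s)\,R_k(\bar s)P_k(\bar s)=0.
\end{equation}
Since $s^2\neq\bar s^2$, Lemma \ref{modtwo} shows that $\lambda=0$.
\end{proof}

For example, the figure-eight knot has signs $(+,-,-,+)$ and $s=e^{i\pi/6}$. The
numbers $|R_k(s)P_k(s)|^2$ are $0,1,1,3$, and the sum in \eqref{key} is $1$ or $3$
according as $\eta=1$ or $\eta=-1$.

\subsection{The two tangles}

Proposition \ref{trivialaction} leaves open the possibility of classes fixed by
$\iota$. We exclude them by applying it to a second Schubert pair.

\begin{lemma}\label{tangles}
The group of a hyperbolic two-bridge knot has Schubert pairs $(a,b)$ and $(a',b')$
such that the automorphism inverting $a'$ and $b'$ agrees, up to an inner
automorphism, with $(a,b)\mapsto(b,a)$ or with $(a,b)\mapsto(b^{-1},a^{-1})$.
\end{lemma}

\begin{proof}
A bridge sphere cuts the knot into two trivial tangles. The complement of each tangle
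in its ball has free fundamental group, generated by meridians of the two strands.
Suitably oriented, these meridians are the generators of the standard presentation,
read from that side of the sphere. Let $(a,b)$ and $(a',b')$ be the Schubert pairs so
obtained from the upper and lower tangle.

Identify the bridge sphere with the pillowcase, that is, the quotient of $\R^2$ by
the half-turns about the points of $\Z^2$. Integer translations induce an action of
$D=(\Z/2)^2$ that is simply transitive on the four marked points. This action extends
over the standard trivial tangle, as the group of half-turns about three
perpendicular axes. Every rational tangle is obtained from the standard one by an
element of $\SL_2(\Z)$, and such an element normalizes $D$. So $D$ acts on $S^3$
preserving the orientation, the knot and both tangles.

For each tangle, exactly one non-trivial element of $D$ exchanges the two endpoints
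of each strand, and the other two elements exchange the strands. Let $d$ and $d'$ be
the distinguished elements for the upper and lower tangle. A knot is connected, so
the two tangles pair the four points differently, and $d\neq d'$.

On the first homology of the lower tangle complement $d'$ acts by $-1$. On that of
the upper one it is an involution sending $a$ to $b^{\pm1}$. By Nielsen's theorem, an
automorphism of a free group of rank two is determined up to an inner automorphism by
its action on homology. The two descriptions of the outer automorphism induced by
$d'$ give the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
Let $\iota,\sigma$ be the involutions attached to $(a,b)$, and let $\iota'$ be the
isometry that inverts $a'$ and $b'$. Since $\Gamma$ has trivial centralizer, Lemma
\ref{tangles} shows that $\iota'$ lies in $\Gamma\sigma$ or in $\Gamma\iota\sigma$.
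The group $\Gamma$ acts trivially on its own cohomology. So Proposition
\ref{trivialaction}, applied to $(a,b)$, shows that $\iota'$ acts on $\Hc$ as $-1$.
Applied to $(a',b')$, it shows that $\iota'$ acts as the identity. Hence $\Hc=0$, and
the theorem follows from Proposition \ref{inftolocal}.
\end{proof}

\section{Flexibility from Symmetry}\label{symm}

Let $\Lambda\subset{\rm Isom}(\HH^3)$ be a lattice whose orientation preserving
subgroup $\Lambda^+$ has index two. For each sign $\eta$ we let $\Lambda$ act on $G$
by automorphisms. For $\eta=+$ the action is conjugation. For $\eta=-$, the
orientation preserving elements act by conjugation and the others by conjugation
composed with $\theta$. The induced module is $\g^\eta=\h\oplus\vv^\eta$, where
$\vv^+=\vv$ and $\vv^-$ is $\vv$ twisted by the orientation character.

Let $X$ be the complement in $\HH^3$ of a $\Lambda$-invariant family of open
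horoballs with disjoint closures, one centered at each parabolic fixed point. Then
$X$ is contractible and $X/\Lambda$ is compact. Choose a $\Lambda$-invariant
triangulation of $X$ and subdivide it barycentrically. The vertices of each simplex
are then ordered in a $\Lambda$-invariant way, and the stabilizer $\Lambda_\Delta$ of
a simplex $\Delta$ fixes it pointwise.

For a $\Lambda$-module $E$, let $C^*(E)$ be the complex of $\Lambda$-equivariant
$E$-valued simplicial cochains on $X$, and let $C^*_0(E)$ be the subcomplex of those
that vanish on $\partial X$. Write $Z^*_0$ for the cocycles in $C^*_0$, and $H^*$,
$H^*_0$ for the cohomology groups. If $\Gamma_0\subset\Lambda^+$ is a torsion free
normal subgroup of finite index in $\Lambda$ and $M_0=X/\Gamma_0$, then $H^*(E)$ and
$H^*_0(E)$ are the $\Lambda/\Gamma_0$-invariant parts of $H^*(M_0;E)$ and
$H^*(M_0,\partial M_0;E)$. In particular $H^1(E)=H^1(\Lambda;E)$. Put
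\begin{equation}\label{euler}
\chi^\eta=\sum_i(-1)^i\dim C^i_0(\vv^\eta)
=\sum_{\Delta}(-1)^{\dim\Delta}\dim(\vv^\eta)^{\Lambda_\Delta},
\end{equation}
where $\Delta$ runs over the orbits of simplices not contained in $\partial X$. Let
$k^+$ be the number of cusps of $\HH^3/\Lambda$, and let $k^-$ be the number of
orientable ones. By the description of the invariant line in Section \ref{local},
$k^\eta$ is the dimension of the space of locally constant equivariant functions
$\partial X\to\vv^\eta$.

\begin{theorem}\label{index}
Suppose that $\chi^\eta+k^\eta<0$ for at least one sign $\eta$, and let $\Gamma$ be a
subgroup of finite index in $\Lambda^+$. Then there is a real analytic path of
representations $\rho_t\colon\Gamma\to G$, $0\leq t<\epsilon$, which starts at
$\rhogeo$, has standard cusps, and in which no two representations are conjugate in
$\PGL_4(\R)$.
\end{theorem}

\subsection{Constructing deformations}

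Fix $\eta$ as in Theorem \ref{index}. Let $\mathcal A\subset C^1(\g^\eta)$ consist of
the cochains whose restriction to each boundary horosphere, with center $c$, is a
cocycle with values in $\n_c$. Then
$\mathcal A=\mathcal A_\h\oplus C^1_0(\vv^\eta)$, where $\mathcal A_\h$ is the
$\h$-valued part. The boundary values allow the cusp shapes to change, and this
removes all obstructions with values in $\h$.

\begin{lemma}\label{shapes}
$d\mathcal A_\h=Z^2_0(\h)$.
\end{lemma}

\begin{proof}
The inclusion $d\mathcal A_\h\subset Z^2_0(\h)$ is clear. By averaging over
$\Lambda/\Gamma_0$, it suffices to prove the other inclusion with $\Gamma_0$ in place
of $\Lambda$. Suppose that $M_0$ has $k$ cusps, and let
$S\subset H^1(\partial M_0;\h)$ consist of the classes represented on each torus by
an $\n_c$-valued cocycle. We must show that the connecting map
$S\to H^2(M_0,\partial M_0;\h)$ is onto.

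Identify $\h$ with $\mathfrak{sl}_2(\C)$, and $\n_c\cong\C$ with the strictly upper
triangular matrices. On a torus $T$, an $\n_c$-valued group cocycle is a homomorphism
$\pi_1T\to\C$. The coboundary of an element of $\h$ takes its values in $\n_c$
exactly when that element is upper triangular, and the coboundaries so obtained are
the complex multiples of the translation homomorphism. It follows that $S$ has real
dimension $2k$, and that each class in $S$ vanishes on each closed curve in
$\partial M_0$.

By Theorem \ref{facts}(1), $S$ therefore meets the image of $H^1(M_0;\h)$ only in
zero. So the connecting map is injective on $S$. Its target has dimension
$\dim H^1(M_0;\h)=2k$ by Poincar\'e--Lefschetz duality, and so it is onto.
\end{proof}

\begin{proof}[Proof of Theorem \ref{index}]
\emph{Step 1: the dimension count.}
The groups $H^0(\vv^\eta)$ and $H^0_0(\vv^\eta)$ vanish, and so does
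$H^3_0(\vv^\eta)$ by duality on $M_0$. Hence
$\chi^\eta=\dim H^2_0(\vv^\eta)-\dim H^1_0(\vv^\eta)$. By the exact sequence of the
pair, the kernel of $H^1_0(\vv^\eta)\to H^1(\vv^\eta)$ has dimension $k^\eta$. Choose
a subspace $Y\subset Z^1_0(\vv^\eta)$ that maps isomorphically onto the image of this
map, and a subspace $H\subset Z^2_0(\vv^\eta)$ that maps isomorphically onto
$H^2_0(\vv^\eta)$. Then
\begin{equation}\label{count}
\dim Y-\dim H=-\chi^\eta-k^\eta>0.
\end{equation}

By Lemma \ref{shapes} we have $Z^2_0(\g^\eta)=d\mathcal A\oplus H$. The involution
$\theta$ acts on all of these spaces and commutes with $d$. It acts on $Y$ and on $H$
as $-1$. Choose $\theta$-invariant subspaces $U\subset\mathcal A$ and
$B\subset C^2_0(\g^\eta)$ such that $d\colon U\to d\mathcal A$ is an isomorphism and
\begin{equation}\label{splitting}
C^2_0(\g^\eta)=d\mathcal A\oplus H\oplus B.
\end{equation}
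Note that $d$ is injective on $B$.

\emph{Step 2: flat cochains.}
For small $\alpha\in\mathcal A$, label each ordered edge $(x_0x_1)$ by
$A_{01}=\exp\alpha(x_0x_1)$. On an ordered triangle define
\[
\Phi_{012}=A_{01}A_{12}A_{02}^{-1},\qquad
\mathcal F(\alpha)(x_0x_1x_2)=\log\Phi_{012}.
\]
We take the logarithm on one triangle in each orbit and extend equivariantly, which
is consistent because $\Lambda$ acts on $G$ by automorphisms. The groups $N_c$ are
abelian, so $\mathcal F(\alpha)$ vanishes on $\partial X$. Thus $\mathcal F$ is an
analytic map from a neighborhood of $0$ in $\mathcal A$ to $C^2_0(\g^\eta)$. It
commutes with $\theta$, it vanishes at $0$, and its derivative at $0$ is $d$.

On each ordered tetrahedron we have the identity
\[
\Phi_{012}\Phi_{023}=A_{01}\Phi_{123}A_{01}^{-1}\Phi_{013}.
\]
Taking logarithms gives
$\|d\mathcal F(\alpha)\|\leq C\|\alpha\|\,\|\mathcal F(\alpha)\|$ for a constant $C$
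and all small $\alpha$. Since $d$ is injective on $B$, we conclude that
\begin{equation}\label{bianchi}
\text{if $\alpha$ is small and $\mathcal F(\alpha)\in B$, then $\mathcal F(\alpha)=0$.}
\end{equation}

By the implicit function theorem, for each small $y\in Y$ there is a unique small
$u(y)\in U$ such that $\mathcal F(y+u(y))$ has no $d\mathcal A$-component in
\eqref{splitting}. The map $u$ is analytic. Its derivative at $0$ vanishes because
$dy=0$, and uniqueness gives $u(-y)=\theta u(y)$. Let $\kappa(y)$ be the
$H$-component of $\mathcal F(y+u(y))$. Then
\[
\kappa(-y)=\theta\kappa(y)=-\kappa(y).
\]

By \eqref{count} and the Borsuk--Ulam theorem, $\kappa$ has a zero on every small
sphere about the origin of $Y$. The curve selection lemma for real analytic sets now
gives an analytic path $y(t)$ in $\kappa^{-1}(0)$ with $y(0)=0$ and $y(t)\neq0$ for
$t>0$. After shortening it we may assume that it is injective. By \eqref{bianchi},
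the cochains $\alpha_t=y(t)+u(y(t))$ satisfy $\mathcal F(\alpha_t)=0$.

\emph{Step 3: the representations.}
Fix a vertex $x_0$. For each vertex $x$, let $h_t(x)$ be the product of the labels of
$\alpha_t$ along an edge path from $x_0$ to $x$, where an edge traversed backwards
contributes the inverse label. This does not depend on the path, because
$\mathcal F(\alpha_t)=0$ and $X$ is simply connected. For $\gamma\in\Lambda^+$ put
\[
\rho_t(\gamma)=h_t(\gamma x)\,\gamma\,h_t(x)^{-1}.
\]
Equivariance of the labels shows that the right side is unchanged when $x$ is moved
along an edge. So it is independent of $x$, and it follows that $\rho_t$ is a
homomorphism. It is analytic in $t$, and $\rho_0=\rhogeo$.

Let $x$ lie on the boundary horosphere centered at $c$, and let
$\gamma\in\Gamma\cap N_c$. Using a path in that horosphere, we find
\[
\rho_t(\gamma)=h_t(x)\,\exp(\beta_t(\gamma))\,\gamma\,h_t(x)^{-1},
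\]
where $\beta_t\colon\Gamma\cap N_c\to\n_c$ is the homomorphism given by the periods
of $\alpha_t$. Since $\beta_0=0$, for small $t$ the path $\rho_t$ has standard cusps,
with $g_c(t)=h_t(x)$.

\emph{Step 4: non-triviality.}
Let $\gamma_1,\dots,\gamma_r$ generate $\Gamma$, and fix edge paths from $x_0$ to the
points $\gamma_ix_0$. For any small $y\in Y$, define $\Psi(y)\in G^r$ by taking as
its $i$th entry the product of the labels of $y+u(y)$ along the $i$th path, times
$\gamma_i$. Thus $\Psi(y(t))=(\rho_t(\gamma_i))_i$.

The derivative of $\Psi$ at $0$ sends $y$ to a group cocycle representing the class
of $y$ in $H^1(\Gamma;\vv)$. This class is non-zero when $y\neq0$, since restriction
to a subgroup of finite index is injective on real cohomology. Also $\g^\Gamma=0$.
Therefore the map
\[
\PGL_4(\R)\times Y\to G^r,\qquad (g,y)\mapsto g\Psi(y)g^{-1},
\]
is an immersion at $(1,0)$, and so it is injective near that point.

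Suppose that $g_j$ conjugates $\rho_{t_j}$ to $\rho_{t_j'}$ in $\PGL_4(\R)$, where
$t_j,t_j'\to0$. Represent $g_j$ by a matrix of norm one. Any limit of these matrices
commutes with a subgroup of index at most two in $\Gamma$, and so is scalar by
Schur's lemma. Hence $g_j\to1$ in $\PGL_4(\R)$, and for large $j$ we have
$g_j\Psi(y(t_j))g_j^{-1}=\Psi(y(t_j'))$ in $G^r$. This forces $t_j=t_j'$. So the
$\rho_t$ are pairwise non-conjugate for small $t$.
\end{proof}

\subsection{Computing the Euler characteristics}

Let $\chi_0$ be the number \eqref{euler} for the group $\Lambda^+$ and the module
$\vv$. The relative cochain complex for $\Lambda^+$ is the sum of those for $\vv^+$
and $\vv^-$, so
\begin{equation}\label{sum}
\chi^++\chi^-=\chi_0.
\end{equation}
The difference is determined by the points fixed by orientation reversing elements.

\begin{lemma}\label{difference}
Suppose that $\Lambda$ contains no reflection. Then
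\[
\chi^+-\chi^-=\sum_x\tau(x),
\]
where $x$ runs over the orbits of points of $\HH^3$ fixed by an orientation reversing
element, and $\tau(x)$ is the average trace on $\vv$ of the orientation reversing
elements of $\Lambda_x$. If $\Lambda_x$ is cyclic of order $N$, then $\tau(x)$ is
$3$, $-1$ or $1$ according as $N=2$, $N=4$ or $N>4$.
\end{lemma}

\begin{proof}
The dimension of a fixed space is the average of the character. So
$\dim(\vv^+)^{\Lambda_\Delta}-\dim(\vv^-)^{\Lambda_\Delta}$ is zero if
$\Lambda_\Delta\subset\Lambda^+$, and otherwise it is the average trace of the
orientation reversing elements of $\Lambda_\Delta$.

An orientation reversing isometry that fixes a point and is not a reflection is a
rotatory reflection. It has just one fixed point in $\HH^3$ and none at infinity.
That point is therefore a vertex in the interior of $X$, and the formula follows from
\eqref{euler}.

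A rotatory reflection through the angle $\vartheta$ has eigenvalues
$1,-1,e^{\pm i\vartheta}$ on $\R^{3,1}$, so its trace on $\vv$ is $1+2\cos2\vartheta$.
If $\Lambda_x$ is cyclic of order $N$ and contains no reflection, then $N$ is even
and the angles that occur are $2\pi j/N$ for odd $j$. The average of $\cos(4\pi j/N)$
over odd $j$ is $1$ for $N=2$, is $-1$ for $N=4$, and is $0$ otherwise.
\end{proof}

\subsection{Amphicheiral knots and links}

We use the following consequences of Smith theory \cite{Bredon}. Let $\phi\neq1$ be a
piecewise linear homeomorphism of $S^3$ whose order is a power of $2$. If $\phi$
preserves orientation, its fixed set is empty or a circle. If it reverses
orientation, then either it has exactly two fixed points, or it is an involution that
fixes a $2$-sphere and exchanges its sides. A knot invariant under such a reflection
lies in the sphere or is the connected sum of a knot and its mirror image, so it is
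not hyperbolic.

\begin{proof}[Proof of Theorem \ref{orb}]
Put $O=M(n/0)$. Since $K$ is amphicheiral, Mostow rigidity provides an orientation
reversing isometry of $O$. A suitable odd power $\phi$ has order $m=2^j\geq2$. It
acts on the underlying space $S^3$ and preserves $K$, so it has exactly two fixed
points. The same two points form the fixed set of every odd power of $\phi$. Let
$\Lambda$ be the group of all lifts to $\HH^3$ of powers of $\phi$. It contains no
reflection, and the sum in Lemma \ref{difference} has two terms.

If $\phi$ fixes a point of $K$, then it acts on $K$ as a reflection of the circle. So
the two fixed points are both on $K$ or both off $K$. If they are off $K$, their
stabilizers in $\Lambda$ are cyclic of order $m$.

If they are on $K$, each stabilizer $\Lambda_x$ has order $mn$ and preserves a
geodesic through $x$ that covers $K$. Its orientation reversing elements reverse this
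geodesic, since they are not reflections. These elements generate $\Lambda_x$, so
$\Lambda_x\subset{\rm SO}(2)\times\{\pm1\}$. As it contains no reflection,
$\Lambda_x$ embeds in ${\rm SO}(2)$, and is again cyclic.

In both cases Lemma \ref{difference} gives $\chi^+-\chi^-=2\tau$ for some
$\tau\in\{3,-1,1\}$. The orbifold $\HH^3/\Lambda^+$ is closed and orientable, so
$\chi_0=0$ by Poincar\'e duality. By \eqref{sum}, $\chi^\pm=\pm\tau$, and one of these
numbers is negative. There are no cusps, so $k^\pm=0$. Now apply Theorem \ref{index}
and Proposition \ref{realize}, with $\Gamma$ the fundamental group of $O$ or of the
cyclic branched cover.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flex}]
A homeomorphism of $(S^3,L)$ restricts to a homeomorphism of $M$, which is homotopic
to an isometry by Mostow rigidity. This isometry preserves the meridional slopes. So
it extends to a periodic piecewise linear homeomorphism of $(S^3,L)$ that has the
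same effect as the original one on the orientation of $S^3$ and on the oriented
components of $L$. Given such an isometry $\phi$, we let $\Lambda$ be the group of
all lifts of its powers. By Theorem \ref{index} and Proposition \ref{realize},
applied with $\Gamma=\pi_1M$, it suffices to show that $\chi^\eta+k^\eta<0$ for some
$\eta$.

\emph{Case 1.}
We first check that a hyperbolic amphicheiral two-bridge link with two components
satisfies the more general hypothesis. Let its fraction be $p/q$, with $p$ even. By
Schubert's classification \cite{BZ}, $q^2\equiv-1\pmod p$, and so $p\equiv2\pmod4$.
The linking number is, up to sign,
$\sum_{i=1}^{p/2}(-1)^{\lfloor(2i-1)q/p\rfloor}$, which is odd. The group $D$ in the
proof of Lemma \ref{tangles} acts for links as well, and it contains an orientation
preserving map that exchanges the components. Composing with this map if necessary,
we obtain an orientation reversing homeomorphism that exchanges them.

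Now let $L=L_1\cup L_2$ satisfy the general hypothesis. After passing to an odd
power, we have an orientation reversing isometry $\phi$ that exchanges the components
and whose order is a power of $2$. Orient $L_1$, give $L_2=\phi(L_1)$ the induced
orientation, and write $\phi(L_2)=\pm L_1$. Then
\[
{\rm lk}(L_1,L_2)=-{\rm lk}(\phi L_1,\phi L_2)=\mp{\rm lk}(L_1,L_2).
\]
The linking number is not zero, so $\phi(L_2)=-L_1$. Thus $\phi^2$ reverses both
components, and has two fixed points on each. It follows that $\phi^4$ fixes both
components pointwise, and so $\phi^4=1$ by Smith theory.

Hence $\phi$ has order four. It has two fixed points, and they lie in $M$ because
$\phi$ exchanges the components. In particular $\Lambda$ contains no reflection.
Lemma \ref{difference}, with $N=4$, gives
\[
\chi^+-\chi^-=-2.
\]

The fixed set of $\phi^2$ is a circle meeting $L$ in four points, so it meets the
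compact core of $M$ in four arcs. The number $\chi_0$ is the average of the
alternating traces of $1$ and $\phi^2$ on $C^*(M,\partial M;\vv)$. The identity
contributes $9\chi(M,\partial M)=0$. A half-turn has trace $1$ on $\vv$, and an arc
has Euler characteristic $-1$ relative to its endpoints, so $\phi^2$ contributes
$-4$. Therefore $\chi_0=-2$, and \eqref{sum} gives $\chi^+=-2$. The orbifold
$M/\langle\phi\rangle$ has one cusp, so $\chi^++k^+=-1$.

\emph{Case 2.}
Let $\phi$ be the isometry obtained from the given involution. Its square is an
isometry homotopic to the identity, so $\phi^2=1$. It has two fixed points in $S^3$.
Neither lies on $L$, since an orientation preserving involution of a circle with a
fixed point is the identity. Lemma \ref{difference}, with $N=2$, gives
$\chi^+-\chi^-=6$. Here $\Lambda^+=\pi_1M$, so $\chi_0=9\chi(M,\partial M)=0$ and
$\chi^-=-3$. The only cusp of $M/\langle\phi\rangle$ is non-orientable, so
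$\chi^-+k^-=-3$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ballas} S.~A. Ballas, \emph{Deformations of noncompact projective
manifolds}, Algebr. Geom. Topol. 14 (2014), 2595--2625. Numbering follows
arXiv:1210.8419.

\bibitem{BallasCusps} S.~A. Ballas, \emph{Constructing convex projective 3-manifolds
with generalized cusps}, J. Lond. Math. Soc. 103 (2021); arXiv:1805.09274.

\bibitem{BDL} S.~A. Ballas, J. Danciger and G.-S. Lee, \emph{Convex projective
structures on nonhyperbolic three-manifolds}, Geom. Topol. 22 (2018), 1593--1646.

\bibitem{BM} S.~A. Ballas and L. Marquis, \emph{Properly convex bending of hyperbolic
manifolds}, Groups Geom. Dyn. 14 (2020); arXiv:1609.03046.

\bibitem{BS} A. Bart and K.~P. Scannell, \emph{The generalized cuspidal cohomology
problem}, Canad. J. Math. 58 (2006), 673--690.

\bibitem{Benoist} Y. Benoist, \emph{Convexes divisibles I}, in: Algebraic groups and
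arithmetic, Tata Inst. Fund. Res., 2004, 339--374.

\bibitem{Bredon} G.~E. Bredon, \emph{Introduction to compact transformation groups},
Academic Press, 1972.

\bibitem{BZ} G. Burde and H. Zieschang, \emph{Knots}, second edition, de Gruyter,
2003, Chapter 12.

\bibitem{CHK} D. Cooper, C.~D. Hodgson and S.~P. Kerckhoff, \emph{Three-dimensional
orbifolds and cone-manifolds}, MSJ Memoirs 5, 2000.

\bibitem{CLThist} D. Cooper, D. Long and M. Thistlethwaite, \emph{Computing varieties
of representations of hyperbolic 3-manifolds into ${\rm SL}(4,\R)$}, Experiment.
Math. 15 (2006), 291--305.

\bibitem{CLT1} D. Cooper, D. Long and S. Tillmann, \emph{On convex projective
manifolds and cusps}, Adv. Math. 277 (2015), 181--251; arXiv:1109.0585.

\bibitem{CLT2} D. Cooper, D. Long and S. Tillmann, \emph{Deforming convex projective
manifolds}, Geom. Topol. 22 (2018), 1349--1404; arXiv:1511.06206.

\bibitem{Daly} C. Daly, \emph{Projective rigidity of once-punctured torus bundles via
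the twisted Alexander polynomial}, arXiv:2411.04431.

\bibitem{GM} W.~M. Goldman and J.~J. Millson, \emph{The homotopy invariance of the
Kuranishi space}, Illinois J. Math. 34 (1990), 337--367.

\bibitem{HP} M. Heusener and J. Porti, \emph{Infinitesimal projective rigidity under
Dehn filling}, Geom. Topol. 15 (2011), 2017--2071.

\bibitem{JM} D. Johnson and J.~J. Millson, \emph{Deformation spaces associated to
compact hyperbolic manifolds}, in: Discrete groups in geometry and analysis, Progr.
Math. 67, Birkh\"auser, 1987, 48--106.

\bibitem{Kapovich} M. Kapovich, \emph{Deformations of representations of discrete
subgroups of ${\rm SO}(3,1)$}, Math. Ann. 299 (1994), 341--354.

\bibitem{Koszul} J.-L. Koszul, \emph{D\'eformations de connexions localement plates},
Ann. Inst. Fourier 18 (1968), 103--114.

\bibitem{MY} J. March\'e and S. Yoon, \emph{Reidemeister torsion of two-bridge knots
and signatures of TQFT}, arXiv:2511.13129.

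\bibitem{Marquis} L. Marquis, \emph{Exemples de vari\'et\'es projectives strictement
convexes de volume fini en dimension quelconque}, Enseign. Math. 58 (2012), 3--47.

\bibitem{Monroe} C.~D. Monroe, \emph{Branched bending in finite-volume hyperbolic
manifolds}, arXiv:2604.22004.

\bibitem{Porti} J. Porti, \emph{Dimension of representation and character varieties
for two- and three-orbifolds}, Algebr. Geom. Topol. 22 (2022), 1905--1967.

\bibitem{Riley} R. Riley, \emph{Parabolic representations of knot groups, I}, Proc.
London Math. Soc. 24 (1972), 217--242.

\bibitem{Rohlfs} J. Rohlfs, \emph{On the cuspidal cohomology of the Bianchi modular
groups}, Math. Z. 188 (1985), 253--269.

\end{thebibliography}

\end{document}
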